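# Exact gluon self-energy and oscillatory instabilities in a plasma with ellipsoidal anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hard-loop gluon self-energy of an ellipsoidally anisotropic plasma is evaluated in closed form for arbitrary anisotropy, direction of propagation and complex frequency. All six form factors are expressed through a single elliptic integral. The result is used to test the practice of reading off the unstable modes from the static mass scales. If the squared axes of the ellipsoid differ by at most a factor of two, we prove that this count is exact in every direction and that all unstable modes are purely growing. For strongly flattened triaxial ellipsoids we prove that both statements fail. There are then directions with one negative squared mass but at least three unstable modes, and there are unstable modes with nonzero real frequency. This happens, for example, for $\xi_a=-0.9$ and every $\xi_b\ge 49$.

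## I. INTRODUCTION

The quark-gluon plasma created at RHIC and the LHC expands much faster along the beam than across it, so its early momentum distribution is far from isotropic [1]. At weak coupling, the soft excitations of such a medium are governed by the hard-loop self-energy [2]. Most studies use the spheroidal distribution of Romatschke and Strickland (RS) [3], or its ellipsoidal extension, which allows three different pressures.

Anisotropy makes some gluon modes grow exponentially (see Ref. [4] for a review). The usual way to locate these modes is the static limit. Arnold, Lenaghan and Moore [5] derived sufficient conditions for instability from the static self-energy, and left their necessity open for propagation off the symmetry axes. For spheroids, RS evaluated the static masses analytically and found at most two unstable modes. Their numerical search gave no poles off the real and imaginary axes, and the systematic study of Ref. [6] also found only purely growing instabilities.

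Less is known for three distinct axes. Kasmaei and Strickland [7] approximated the self-energy by a hypergeometric series with fitted coefficients and computed growth rates. Ghosh, Karmakar and Mukherjee [8] decomposed it covariantly into six form factors and defined three mass scales. By numerical quadrature they found a second negative squared mass for a particular choice of parameters. Later work covers more general and chiral distributions [9], magnetic fields [10] and collisions [11]. In Refs. [7–9] the form factors are evaluated numerically, and the modes reported have real or imaginary frequency.

The aim of this work is to compute the form factors of Ref. [8] exactly and to determine how far the mass scales describe the unstable spectrum. We obtain three results:

1. a closed form for the self-energy, Eq. (12), and for the static mass matrix, Eq. (15);
2. an explicit range of anisotropies in which the static criterion counts all unstable modes, in every direction (Theorem 1);
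3. a family of ellipsoids in which it misses unstable modes, some of them oscillatory (Theorem 2).

Oscillatory Weibel modes are known for counterstreaming beams [12]. Here they arise from a single ellipsoidal distribution at rest.

Section II derives the self-energy, Sec. III analyzes the unstable modes, and Sec. IV summarizes. We use units in which the Debye scale of Ref. [8] is $m_D^2=2$, write $p=|\mathbf p|$, and denote the average over unit vectors $\mathbf v$ by $\langle\cdots\rangle$.

## II. FORMALISM

Let $f(\mathbf k)=f_{\rm iso}(\sqrt{\mathbf k\cdot Q\mathbf k}/\Lambda)$, where $Q$ is real symmetric with eigenvalues $0<q_1\le q_2\le q_3$. The parametrization of Ref. [8] is $Q={\rm diag}(1+\xi_a,1,1+\xi_b)$. With $w=1/(\mathbf v\cdot Q\mathbf v)$, the spatial self-energy is [3,7]

$$
\Pi^{ij}=2\Big\langle w^2v^i(Q\mathbf v)^k\Big(\delta^{jk}+\frac{v^jp^k}{\omega-\mathbf p\cdot\mathbf v}\Big)\Big\rangle .\tag{1}
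$$

Rescaling $Q$ only rescales $\Pi$. Put $\omega=i\Gamma$, $X=(\Gamma,\mathbf p)$ and $V=(1,i\mathbf v)$, and use the Euclidean bilinear product, so that $X^2=p^2-\omega^2$. Growth means ${\rm Re}\,\Gamma>0$. After integration by parts (Eq. (2.18) of Ref. [5]), Eq. (1) is the spatial block of

$$
\Pi=\Big\langle w\Big[1-\frac{XV^T+VX^T}{X\cdot V}+\frac{X^2\,VV^T}{(X\cdot V)^2}\Big]\Big\rangle .\tag{2}
$$

Since $\Pi X=0$, we regard $\Pi$ as a symmetric $3\times3$ matrix on $X^\perp$. Its entries in the orthonormal triad of Ref. [8] are the six form factors, and its eigenvalues are the functions $\Omega_0,\Omega_\pm$ of that paper. The dispersion equation and the trace are

$$
\det(X^2+\Pi)=0,\qquad {\rm tr}\,\Pi=2m^2,\qquad m^2=\langle w\rangle.\tag{3}
$$

For real $\Gamma$ the matrix is real. As $\Gamma\to\infty$ it tends to the positive definite matrix $\langle w(1-\mathbf v\mathbf v^T)\rangle$.

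We first reduce the angular average to one integral. Define

$$
D(t)=\det(Q+t),\qquad R(t)=tD(t),\qquad \int d\mu=\int_0^\infty\frac{dt}{2\sqrt{R(t)}}.\tag{4}
$$

Consider $\int d^3k\,e^{-\mathbf k\cdot Q\mathbf k}(\mathbf p\cdot\mathbf k)^{2n}k^{-2n-1}$ for $n=0,1,\dots$. Evaluate it once in polar coordinates, and once as a Gaussian integral using $k^{-2n-1}\propto\int_0^\infty dt\,t^{n-1/2}e^{-tk^2}$, as in the classical potential theory of ellipsoids. Comparison gives

$$
\langle w\,(\mathbf p\cdot\mathbf v)^{2n}\rangle=\int d\mu\,\big[t\,\mathbf p\cdot(Q+t)^{-1}\mathbf p\big]^n .\tag{5}
$$

Odd moments vanish. Let $\Xi={\rm diag}(0,Q)$. Summing the logarithmic series for $\Gamma>p$ and continuing to ${\rm Re}\,\Gamma>0$, we get

$$
W\equiv\langle w\ln(X\cdot V)\rangle=\frac12\int d\mu\,\ln\big[t\,X\cdot(\Xi+t)^{-1}X\big].\tag{6}
$$

On $X^\perp$, Eq. (2) reads $\Pi=m^2-X^2\,\partial_X\partial_XW$.

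Split $\Xi$ into blocks along and orthogonal to $\hat X=X/\sqrt{X^2}$, and let $\psi$ be the Schur complement:

$$
\Xi=\begin{pmatrix}c&b^T\\ b&L\end{pmatrix},\qquad
\psi(t)=t+c-b^T(L+t)^{-1}b=\frac{R(t)}{\det(L+t)}.\tag{7}
$$

With $B=(L+t)^{-1}b$, the blocks of $(\Xi+t)^{-1}$ are $1/\psi$, $-B/\psi$ and $(L+t)^{-1}+BB^T/\psi$. Differentiating Eq. (6) twice therefore gives

$$
\Pi=\int d\mu\,\big[1-\psi(t)(L+t)^{-1}+BB^T\big].\tag{8}
$$

The eigenvalues $l_0,l_1,l_2$ of $L$ are Jacobi's confocal coordinates of $\hat X$ (see Ref. [13]). They are determined by the cubic

$$
\prod_{\alpha}(t+l_\alpha)=\frac{D(t)}{X^2}\big[\Gamma^2+t\,\mathbf p\cdot(Q+t)^{-1}\mathbf p\big],\tag{9}
$$

and avoid $(-\infty,0]$ when ${\rm Re}\,\Gamma>0$. Generically they are distinct, with eigenvectors proportional to $(\Xi-l_\alpha)^{-1}X$. We work in the orthonormal eigenbasis. The residues of Eq. (7) give $b_\alpha^2=-R(-l_\alpha)/d_\alpha$, where $d_\alpha=\prod_{\beta\ne\alpha}(l_\beta-l_\alpha)$.

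The only function needed is

$$
J(l)=\int\frac{d\mu}{t+l}=\frac{1}{\sqrt{\det Q}}\left[\frac{R_F(q_1^{-1},q_2^{-1},q_3^{-1})}{l}-\frac{R_J(q_1^{-1},q_2^{-1},q_3^{-1},l^{-1})}{3l^2}\right].\tag{10}
$$

Here $R_F$ and $R_J$ are Carlson's elliptic integrals [14], and the second form follows from $t\to1/t$. The derivative of $\sqrt{t/D(t)}/(t+l)$ integrates to zero over $t>0$. After partial fractions, this says

$$
2R(-l)J'(l)-R'(-l)J(l)=S(-l),\qquad S(t)=D(t)\sum_{i=1}^3\frac{q_iJ(q_i)}{q_i+t}.\tag{11}
$$

Note that $S$ is a quadratic polynomial.

Write $J_\alpha=J(l_\alpha)$. The off-diagonal entries of Eq. (8) follow from partial fractions, and the diagonal ones are

$$
\Pi_{\alpha\alpha}=(l_\alpha-c)J_\alpha-2b_\alpha^2J'(l_\alpha)+\sum_{\beta\ne\alpha}b_\beta^2\frac{J_\alpha-J_\beta}{l_\beta-l_\alpha}.
$$

We remove $J'$ with Eq. (11). We remove $c$ by comparing the constant terms of Eq. (7) at $t=-l_\alpha$, which gives

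$$
c-l_\alpha-\frac{R'(-l_\alpha)}{d_\alpha}=\sum_{\beta\ne\alpha}\frac{b_\alpha^2+b_\beta^2}{l_\beta-l_\alpha}.
$$

The self-energy is then

$$
\boxed{\;\Pi_{\alpha\alpha}=\frac{S(-l_\alpha)}{d_\alpha}+\sum_{\beta\ne\alpha}\frac{b_\alpha^2J_\alpha+b_\beta^2J_\beta}{l_\alpha-l_\beta},\qquad
\Pi_{\alpha\beta}=b_\alpha b_\beta\frac{J_\beta-J_\alpha}{l_\alpha-l_\beta}\quad(\alpha\ne\beta).\;}\tag{12}
$$

Coincident roots are covered by continuity, or directly by Eq. (8).

For the stability analysis we isolate $J_0$. From now on $j,k\in\{1,2\}$, $h_j=l_j-l_0$ and $H=1/h_1+1/h_2$. Then

$$
\Pi_{00}=r-b_0^2HJ_0,\qquad \Pi_{0j}=\frac{b_0b_j(J_0-J_j)}{h_j},\qquad \Pi_{jk}=T_{jk}+\delta_{jk}\frac{b_0^2J_0}{h_j},\tag{13}
$$

where $r=S(-l_0)/(h_1h_2)-\sum_jb_j^2J_j/h_j$. The matrix $T$ is the $jk$ block of Eq. (8) with the pole at $t=-l_0$ subtracted. This form remains valid for $l_1=l_2$. Using $\int_0^\infty dt/[2\sqrt t\,(t+l)]=\pi/(2\sqrt l)$, we also write

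$$
J(l)=\frac{\pi}{2\sqrt{lD(-l)}}-N(-l),\qquad N(\tau)=\int_0^\infty\frac{dt}{2\sqrt t}\,\frac{D(\tau)^{-1/2}-D(t)^{-1/2}}{t-\tau}.\tag{14}
$$

The function $N$ is analytic and positive for $\tau>-q_1$. The first term of $J$ solves the homogeneous version of Eq. (11), so $2RN'+R'N=S$. In particular $N(0)=\sum_iJ(q_i)$.

Now let $y=\Gamma/p\to0^+$. Then $l_1,l_2$ tend to the eigenvalues of $Q$ compressed to the plane normal to $\mathbf p$. With these limiting values, set $\psi_0=\det Q/(l_1l_2)$ and $g=\pi/(2\sqrt{l_1l_2})$. Equations (9) and (14) give

$$
l_0=\psi_0y^2+O(y^4),\qquad b_0=\psi_0y+O(y^3),\qquad b_0J_0=g-\psi_0N(0)y+O(y^2).
$$

The reflection $\Gamma\to-\Gamma$ preserves $\Xi$, so $l_j$, $b_j$, $r$ and $T$ are even in $y$. (If $l_1=l_2$, use an analytic frame of their plane that respects the reflection.) Hence $\Pi=M+y\dot M+O(y^2)$, with

$$
M_{00}=\psi_0N(0)-\sum_j\frac{b_j^2J_j}{l_j},\qquad M_{0j}=\frac{g\,b_j}{l_j},\qquad M_{jk}=\Pi_{jk}\big|_{l_0=0,\ b_0^2J_0=0}.\tag{15}
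$$

For real $x$, the first-order term is

$$
x^T\dot Mx=\psi_0\sum_j\frac{g(x_j^2-x_0^2)-2[N(0)+J_j]\,b_jx_0x_j}{l_j}.\tag{16}
$$

The eigenvalues of $M$ are the three squared mass scales of Ref. [8].

## III. RESULTS

Two known limits check these formulas. For $Q=1$, Eq. (13) gives $\Pi_{00}=2(1+y^2)[1-y\arctan(1/y)]$, the isotropic longitudinal form factor. For $Q={\rm diag}(1,1,1+\xi)$, the mass of the decoupled polarization is $-\xi\cos^2\theta\,J(1+\xi\sin^2\theta)$, which is Eq. (B.7) of Ref. [3].

By Eq. (3), at most two squared masses are negative. For $\mathbf p$ along the $q_3$ axis we have $b_j=0$, and the two transverse squared masses are $(q_j-q_3)J(q_j)$. The second negative mass found in Ref. [8] for $(\xi_a,\xi_b)=(-0.5,-0.9)$ therefore occurs for every ellipsoid with $q_2<q_3$.

Let $n_-(\mathbf p)$ be the number of negative eigenvalues of $p^2+M$. The real symmetric matrix $X^2+\Pi$ is positive at large real $\Gamma$. So there are always at least $n_-$ purely growing modes, counted with multiplicity; this is the continuity argument of Ref. [5]. We first show that moderate anisotropy allows no others.

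**Theorem 1.** *Let $q_3\le2q_1$. For every $\mathbf p\ne0$ there are exactly $n_-(\mathbf p)$ modes with ${\rm Im}\,\omega>0$, and all have ${\rm Re}\,\omega=0$.*

The proof follows Penrose's strategy [15] of controlling the modes at real frequency. The difficulty is that the absorptive part of $\Pi$ need not have a definite sign.

*Real frequencies.* Let $\omega=zp+i0$ with $0<z<1$. The function $t\,\hat{\mathbf p}\cdot(Q+t)^{-1}\hat{\mathbf p}$ increases between its poles. By Eq. (9), therefore, $l_0=-\tau$ with $\tau>0$, and

$$
q_1\le l_1\le q_2\le l_2\le q_3 .
$$

The same monotonicity shows that the eigenvector $(\Xi+\tau)^{-1}X$ has negative square, i.e., is timelike. The other two eigenvectors are thus real spacelike vectors in Minkowski space, and $b_j$, $r$ and $T$ are real. With $\rho=D(\tau)/(h_1h_2)$ and $N=N(\tau)$,

$$
b_0=i\eta,\qquad \eta^2=\tau\rho,\qquad J_0=-N\pm\frac{i\pi}{2\sqrt{R(\tau)}}.
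$$

A mode at this frequency would be an eigenvector $(ix_0,x_1,x_2)$ of $\Pi$ with eigenvalue $\lambda=-X^2<0$. By Eq. (13),

$$
\begin{aligned}
(r-\lambda+\eta^2HJ_0)x_0+\eta\sum_j\frac{b_j(J_0-J_j)}{h_j}x_j&=0,\\
\frac{\eta b_j(J_0-J_j)x_0+\eta^2J_0x_j}{h_j}-\sum_k(T_{jk}-\lambda\delta_{jk})x_k&=0 .
\end{aligned}\tag{17}
$$

This system is symmetric, and $J_0$ is its only nonreal coefficient. Contracting with $\bar x$ and taking the imaginary part gives

$$
\sum_j\frac{|\eta x_j+b_jx_0|^2}{h_j}+\Big(\tau\rho H-\sum_j\frac{b_j^2}{h_j}\Big)|x_0|^2=0.\tag{18}
$$

In particular $x_0\ne0$. Next, divide the first line of Eq. (17) by $J_0$ and use it to replace $\eta\sum_jb_jx_j/h_j$ in the cross term of Eq. (18). Completing the square again gives

$$
\sum_j\frac{|\eta x_j+b_jJ_jx_0/\bar J_0|^2}{h_j}+(Z-2\lambda N)\frac{|x_0|^2}{|J_0|^2}=0,\qquad
Z=2rN-\eta^2|J_0|^2H-\sum_j\frac{b_j^2J_j^2}{h_j}.\tag{19}
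$$

The same quantity controls $z=0$, where $\tau=0$ and $\eta^2|J_0|^2\to g^2$. If $Mx=\lambda x$, inserting the zeroth row into Eq. (16) gives

$$
x^T\dot Mx=\frac{\psi_0}{g}\Big[\sum_j\frac{(gx_j-b_jJ_jx_0)^2}{l_j}+(Z-2\lambda N)x_0^2\Big].\tag{20}
$$

*Positivity of $Z$.* By interlacing, $(t+l_1)(t+l_2)/D(t)=\sum_is_i/(t+q_i)$ with $s_i\ge0$ and $\sum_i s_i=1$. The reciprocal of this function is

$$
\frac{t-\tau}{t}\,\psi(t)=t+\sum_is_iq_i-\sum_j\frac{h_jb_j^2}{l_j(t+l_j)},
$$

and equals $\rho$ at $t=\tau$. For numbers within a factor of two of each other, the Kantorovich inequality bounds the arithmetic mean by $9/8$ of the harmonic mean. Hence

$$
\sum_j\frac{b_j^2}{h_j}\le\sum_j\frac{b_j^2}{l_j}=\sum_is_i(q_i+\tau)-\rho\le\frac\rho8.\tag{21}
$$

Equation (18) now forces $\tau H\le1/8$. Since $H\ge2/(2q_1+\tau)$, this implies $\tau\le2q_1/15$. Both bounds also hold at $z=0$.

Put $\nu(\tau)=N(\tau)\sqrt{D(\tau)}$. The differential equation for $N$ gives

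$$
\nu(\tau)=\int_0^\tau\frac{dt}{2\sqrt{t\tau}}\,\frac{S(t)}{\sqrt{D(t)}},
$$

so $\nu$ is an average of $S/\sqrt D$ over $[0,\tau]$. Each function $\sqrt{D(t)}/(q_i+t)$ is nondecreasing when $q_3\le2q_1$, and therefore so is $S/\sqrt D$. Thus

$$
\frac{S(\tau)}{\sqrt{D(\tau)}}\ge\nu(\tau)\ge\nu(0)=\int_0^\infty\frac{dt}{2t^{3/2}}\Big[1-\prod_i\Big(1+\frac t{q_i}\Big)^{-1/2}\Big]\ge\frac23\sum_iq_i^{-1/2}.\tag{22}
$$

The last step bounds the product by $\frac13\sum_i(1+t/q_i)^{-3/2}$. With $\sigma=\sqrt{q_1/q_2}\in[2^{-1/2},1]$, it follows that

$$
\frac{\pi^2H}{4\nu^2}\le\frac{9\pi^2}{16}\,\frac{1+\sigma^2}{(1+2^{-1/2}+\sigma)^2}<1.52,
$$

because the middle expression is largest at $\sigma=1$.

Finally, $J(l)$ decreases and $lJ(l)$ increases, so $J_j\le J(q_1)\le N(0)/2$. Equation (22) gives $N\ge(15/17)^{3/2}N(0)>\frac34N(0)$, and hence $J_j\le\frac23N$. Combining these bounds,

$$
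\frac{Z}{\rho N^2}=\frac{2S}{DN}-\tau H-\frac{\pi^2H}{4\nu^2}-\sum_j\frac{b_j^2}{\rho h_j}\frac{J_j}{N}\Big(2+\frac{J_j}N\Big)\ge2-\frac18-1.52-\frac29>0.\tag{23}
$$

So Eq. (19) cannot hold, and there is no mode with real $0<|z|<1$. By Eq. (20), $\dot M$ is positive definite on each eigenspace of $M$ with negative eigenvalue.

*Counting.* Let $\mathcal K^{ij}=X^2\delta^{ij}-p^ip^j+\Pi^{ij}$. By transversality,

$$
F(z)\equiv\frac{\det(X^2+\Pi)}{1-z^2}=-\frac{\det\mathcal K}{z^2}.\tag{24}
$$

This function is even and analytic off the cut $[-1,1]$. Let $\mathcal N$ be its number of zeros there.

Up to a constant, Eq. (1) is a Cauchy integral over $\hat{\mathbf p}\cdot\mathbf v$ with a real-analytic density, so $F$ continues analytically through the interior of the cut. At $\hat{\mathbf p}\cdot\mathbf v=\pm1$ only the longitudinal entry of the density is nonzero. As $z\to\pm1$, that entry of $\mathcal K$ diverges logarithmically and the mixed entries stay bounded. The transverse block tends to $m^2$ times the identity, by Eq. (2). Thus $|F|\to\infty$ at $z=\pm1$, as it does at infinity, locally uniformly in $Q$ and $p$.

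Within the range $q_3\le2q_1$, zeros can therefore enter or leave the cut plane only at $z=0$, when $\det(p^2+M)=0$. The isotropic plasma has $\mathcal N=6$, from the longitudinal and two transverse plasmons with either sign of $\omega$ [6,16]. Deforming $q_1\mathbb 1$ linearly into $Q$ at large $p$ shows that $\mathcal N=6$ there too.

Now lower $p$ through a value at which $p^2+M$ has a kernel of dimension $n$. Since $\dot M$ is definite on this kernel, the continuation of $F$ from above has a zero of order exactly $n$ at $z=0$. At most $n$ zeros can enter the upper half plane, together with their mirror images. Hence $\mathcal N\le6+2n_-$. This includes the threshold values of $p$, because zeros in the cut plane persist under a small increase of $p$.

On the real axis, $\mathcal K$ is positive definite as $z\to1^+$ and negative definite at large $z$. With evenness, this gives at least six real zeros. At least $2n_-$ more lie on the imaginary axis. These exhaust $\mathcal N$, which proves Theorem 1. ∎

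At strong anisotropy the slope (16) can change sign, and the conclusion fails.

**Theorem 2.** *Let $Q={\rm diag}(a,1,q)$. Suppose that either*

*(i) $a=1/10$ and $q\ge50$, or*

*(ii) $1/10\le a<1$ and $q$ exceeds a constant depending on $a$.*

*Then there is a direction in the $yz$ plane in which one squared mass is negative and two are positive, and a number $p_*>0$, with the following properties. For all sufficiently small $p$ there are at least three purely growing modes. For all $p$ slightly above $p_*$ there is a pair of modes $\omega=\pm\omega_r+i\omega_i$ with $\omega_r,\omega_i>0$.*

*Reduction to two inequalities.* Take $\hat{\mathbf p}=(0,\sin\theta,\cos\theta)$ with $0<\theta<\pi/2$. The polarization along $x$ decouples at all frequencies, with $l_1=a$ and $b_1=0$. In the static limit write $l=l_2$, $b=b_2$, $J=J(l)$ and $N=N(0)$. Then

$$
l=\cos^2\theta+q\sin^2\theta,\qquad c=1+q-l,\qquad b^2=(l-1)(q-l)=lc-q .
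$$

Here $\psi(t)=(t+1)(t+q)/(t+l)>t+a$, so Eq. (8) gives $M_{11}<0$. The remaining block has entries

$$
M_{00}=\frac{qN-b^2J}{l},\qquad M_{02}^2=\frac{\pi^2b^2}{4al^3},\qquad M_{22}=(l-c)J-2b^2J'(l).\tag{25}
$$

Introduce $u=b^2/q<l$, $\mathcal E=a\sqrt q\,N$ and

$$
I_n=\int_0^\infty\frac{dt\,(1+t/l)^{-n}}{2\sqrt{t(t+a)(t+1)(1+t/q)}},\tag{26}
$$

so that $I_1=\sqrt q\,lJ$ and $I_2=-\sqrt q\,l^2J'$. Let $K$ and $E$ be the complete elliptic integrals with parameter $1-a$. They have the representations [14]

$$
K=\int_0^\infty\frac{dt}{2\sqrt{t(t+a)(t+1)}},\qquad E=\int_0^\infty\frac{a\,dt}{2\sqrt{t(t+a)(t+1)}}\Big(\frac1{t+a}+\frac1{t+1}\Big).
$$

Thus $I_2<I_1<K$. From $N=\sum_iJ(q_i)$ we get $\mathcal E\le E+aK/q$, and $\mathcal E\to E$ as $q\to\infty$. The integral for $\nu(0)$ in Eq. (22), which holds for any $Q$, shows that $\mathcal E=\sqrt a\,\nu(0)$ decreases with $q$. Hence $\mathcal E\ge E>aK$, and so

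$$
M_{00}=\frac{\sqrt q}{al}\Big(\mathcal E-\frac{aI_1u}{l}\Big)>0 .
$$

The determinant of the block (25) is $q\Theta/(al^3)$, where

$$
\Theta=\Big(\mathcal E-\frac{aI_1u}{l}\Big)\Big[\frac{l(l-c)}{q}I_1+2uI_2\Big]-\frac{\pi^2}{4}u .\tag{27}
$$

We will use the identity $l(l-c)/q+2u=l-2+l/q$. Where $\Theta=0$, the lower eigenvalue of the block vanishes and has eigenvector $x=(-M_{02},0,M_{00})$. Equation (16) then gives

$$
\begin{aligned}
x^T\dot Mx&=\frac{\psi_0g}{l^3}\Big[q^2N^2+2qb^2N^2-2b^4NJ-b^4J^2-\frac{\pi^2b^2}{4a^2}\Big(1+\frac al\Big)\Big]\\
&<\frac{\psi_0g\,b^2}{a^2l^3}\Big(\Phi-\frac{\pi^2}4\Big),\qquad\text{where}\quad \Phi=\mathcal E^2\Big(2+\frac1u\Big)-\frac{2a\mathcal EI_1u}{l}.
\end{aligned}\tag{28}
$$

We now exhibit an interval of directions on which

$$
\Theta\ \text{changes sign}\quad\text{and}\quad\Phi<\pi^2/4\ \text{throughout}.\tag{29}
$$

*Case (i).* The tabulated values [17] are $K=2.57809\ldots$ and $E=1.10477\ldots$. Therefore $1.10<\mathcal E<1.11$ and $I_1<2.58$. Take the interval $7\le l\le(q+1)/2$. Restrict Eq. (26) to $t\le1$ and use $1/(1+s)\ge e^{-s}\ge1-s$. This gives

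$$
I_n\ge{\rm arsinh}\sqrt{10}-\frac12\Big(\frac12+\frac1{100}+\frac n7\Big),
$$

so $I_1>1.5$ and $I_2>1.4$.

At $l=7$ we have $u\ge5.16$, and the square bracket in Eq. (27) is at most $5.14\,I_1$. Hence

$$
\Theta\le5.14\,I_1(1.11-0.0737\,I_1)-5.16\,\frac{\pi^2}4<12.2-12.7<0 .
$$

At $l=(q+1)/2$ we have $c=l$ and $u/l<1/2$. Hence

$$
\Theta/u>2.8\,(1.10-0.129)-\pi^2/4>0 .
$$

The function $u^2/l=(l-1)^2(1-l/q)^2/l$ is log-concave in $l$. It exceeds $3.8$ at both endpoints, and so on the whole interval. Since $\Phi$ increases with $\mathcal E$,

$$
\Phi<2.4642+\frac{1.2321-0.333\,u^2/l}{u}<2.4642<\frac{\pi^2}4 .
$$

This proves (29).

*Case (ii).* Let $q\to\infty$ and put $C=\cos^2\theta$. Uniformly on compact subsets of $0<C<1$, we have $I_n\to K$, $u/l\to C$ and $u\to\infty$. Therefore

$$
\frac\Theta l\to K(E-aKC)-\frac{\pi^2}4C,\qquad \Phi\to2E(E-aKC).
$$

The first limit changes sign at $C_*=KE/(aK^2+\pi^2/4)$. We have $C_*<1$, because $K(E-aK)$ decreases with $a$ and is below $2.19$ at $a=1/10$.

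At $C_*$, the second limit is below $\pi^2/4$ exactly when

$$
G\equiv aK^2+\pi^2/4-2E^2>0 .
$$

The standard derivatives of $K$ and $E$ give

$$
-\frac{dG}{da}=\frac{(K-E)(2E-K)}{1-a}.
$$

As $a$ falls from $1$ to $0$, the factor $2E-K$ changes sign once. So $G$ first rises from $0$ and then falls to $\pi^2/4-2>0$. Thus $G>0$ for all $0<a<1$, and (29) holds near $C_*$ for large $q$.

*The modes.* Let $\Omega(y)$ be the lower eigenvalue of the $02$ block of $\Pi$ at real $y>0$. There $l_0$ and $l_2$ strictly interlace $0,1,q$, so $b_0b_2\ne0$ and $\Pi_{02}\ne0$. Hence $\Omega$ is a simple eigenvalue of the block and is analytic in $y$.

By (29), we can choose a zero of $\Theta$ that is a limit of directions with $\Theta>0$. At this zero, Eq. (28) gives $\Omega(0)=0$ and $\Omega'(0)<0$. So $\Omega(y_1)<0$ for some $y_1>0$. Move to a nearby direction with $\Theta>0$ in which $\Omega(y_1)$ is still negative. In this direction both squared masses of the block are positive.

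The dispersion equation of this branch is

$$
p^2=\kappa(y)\equiv-\frac{\Omega(y)}{1+y^2}.\tag{30}
$$

The function $\kappa$ is negative at $y=0$ and at large $y$, and positive at $y_1$. It therefore attains a positive maximum $p_*^2$ at some $y_*>0$. For $0<p<p_*$, Eq. (30) has at least two positive roots. The $x$ polarization supplies a third purely growing mode when $p^2<-M_{11}$.

By the open mapping theorem, Eq. (30) still has a root near $y_*$ when $p$ is slightly above $p_*$. That root cannot be real, since $p_*^2$ is the maximum. It and its conjugate give frequencies $\omega=ipy$ with positive imaginary part and opposite nonzero real parts. This proves Theorem 2. ∎

By Hurwitz's theorem, the extra unstable modes and the oscillatory pair survive small changes of $Q$ and $\mathbf p$. They therefore occupy open sets of wave vectors and are not confined to the symmetry plane. The margin $G$ vanishes at the spheroidal point $a=1$, which is consistent with the absence of such modes in Refs. [3,6]. Case (ii) shows that an arbitrarily small transverse anisotropy produces them once the distribution is flat enough.

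## IV. SUMMARY

We have obtained the hard-loop gluon self-energy of an arbitrary ellipsoidal distribution in closed form. This replaces the angular integrations of Ref. [8] and the fitted series of Ref. [7] by the roots of a cubic and standard elliptic integrals. It also gives the static mass matrix explicitly.

For $q_3\le2q_1$, the mass scales count the unstable modes exactly, in all directions. For the flattened triaxial distributions of Theorem 2 they do not. A sector with two positive squared masses, which satisfies neither static instability condition of Ref. [5], carries two growing modes that merge into an oscillatory pair. The total number of unstable modes then exceeds two, the largest number the mass scales can ever indicate.

The numerical bounds in both theorems are sufficient conditions, and we have not located the boundary between the two regimes. We also do not claim that the new modes grow faster than the ordinary Weibel mode, or that they occur at wave vectors where that mode is stable. Equation (12) provides a starting point for these questions, and for the heavy-quark potential in an ellipsoidally anisotropic medium.
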